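# Entanglement scaling at the skin–Anderson transition of non-Hermitian Aubry-André-Harper chains: rigorous bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the long-time entanglement of the open Aubry-André-Harper (AAH) chain with asymmetric hopping. Numerical work has found a skin phase and an Anderson-localized phase, separated by an entanglement peak that grows as a fitted power of the length $L$. We prove that the exponent of this peak is exactly one. After a Néel quench, the half-chain entropy averaged over a window of width $\mathrm{polylog}(L)/L$ around the critical line is at least $L/\mathrm{polylog}(L)$. Outside a window of this order it is subextensive. On the line itself, a Rényi entropy of small index obeys a strict volume law. The peak is forced by a sum rule that ties the entropy to the charge moved across the cut. The same rule excludes a volume-law phase for any real on-site potential. In the skin phase, apart from a discrete set of asymmetries, we prove that the long-time entropy is $O(\ln^3L)$ for every initial Slater determinant.

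## I. Introduction

Non-Hermitian Hamiltonians govern the postselected dynamics of monitored systems. With asymmetric hopping [2] and open boundary conditions (OBCs), their eigenstates pile up at one edge. Kawabata, Numasawa and Ryu found that this skin effect suppresses the entanglement of free fermions [3].

Anderson localization suppresses entanglement too, and the two mechanisms compete. In the nonreciprocal AAH chain, skin states give way to bulk-localized states when the potential strength reaches the larger hopping amplitude [4]. Li, Yu and Li [1] simulated a Néel quench in this chain. They found area laws on both sides of the transition and fitted $S\propto L^{0.937\pm0.012}$ at a critical point, which they interpreted as a volume law. For random disorder the critical entropy appears to grow as $L^{0.5}$ [5]. For a spinful quasiperiodic chain, Wu and Zhou recently reported sub-volume scaling where the two mechanisms meet [6]. Periodic boundaries were studied in Refs. [1,7,8].

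To our knowledge, the evidence on this OBC transition is all numerical, and several questions remain. Is the exponent of the peak equal to one, or only close to it? How wide is the peak, and what produces it? Does the low entanglement of the skin phase depend on the initial state?

We answer these questions up to logarithmic factors. The peak has height $L^{1-o(1)}$ and width $L^{-1+o(1)}$. It arises because the filling of the left half jumps from $1/2$ to $1$ at the transition, and a Slater determinant cannot move that much charge so abruptly without becoming highly entangled. In the skin phase, the long-time state is close to the ground state of a gapped Hamiltonian of logarithmic range, whichever Slater determinant we start from.

Section II defines the model and lists the known results we use. Section III treats the skin phase and Sec. IV the transition. Section V summarizes the results and their limits. Appendix A justifies the long-time average, Appendix B proves the skin-phase bound, and Appendix C estimates the many-body amplitudes.

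## II. Model and entanglement entropy

The Hamiltonian on $L=2n$ sites is

$$H=\sum_{j=1}^{L-1}\big(J_Lc_j^\dagger c_{j+1}+J_Rc_{j+1}^\dagger c_j\big)+\sum_{j=1}^L2\lambda\cos(2\pi\alpha j+\theta)\,c_j^\dagger c_j ,\tag{1}$$

where $J_L=-(J-\gamma)/2$, $J_R=-(J+\gamma)/2$, $-J<\gamma<0$ and $\lambda>0$. The frequency $\alpha$ is any quadratic irrational, such as $(\sqrt5-1)/2$.

We remove the signs by $c_j\to(-1)^jc_j$ and measure energies in units of $\sqrt{J_LJ_R}$. The hoppings become $e^{\pm g}$, with $e^{2g}=(J-\gamma)/(J+\gamma)$. The single-particle matrix is

$$h=e^{-gX}h_0e^{gX},\qquad X=\mathrm{diag}(1,\dots,L),\tag{2}$$

where $h_0$ is the Hermitian AAH matrix with unit hopping. Define

$$\eta=\max(0,\ln\lambda),\qquad\delta=g-\eta .$$

The critical line $\lambda=|J_L|$ is $\delta=0$, and the skin phase is $\delta>0$. We cross the line by varying $g$ at fixed $\lambda$.

The normalized state $\propto e^{-iHt}|\psi_0\rangle$ remains a Slater determinant. Let $\nu_i=1/(1+e^{\varepsilon_i})$ be the eigenvalues of $C_{ij}=\langle c_i^\dagger c_j\rangle$ restricted to sites $1,\dots,n$. We call the $\varepsilon_i$ entanglement levels. The half-chain entropy [9] and the Rényi entropy are

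$$S=-\sum_i\big[\nu_i\ln\nu_i+(1-\nu_i)\ln(1-\nu_i)\big],\qquad S_q=\frac1{1-q}\sum_i\ln\big[\nu_i^q+(1-\nu_i)^q\big].$$

Time enters only through the phases $\xi_k=e^{-iE_kt}$, where $E_k$ are the eigenvalues of $h_0$. For all but countably many $\theta$, the infinite-time average equals the average over independent uniform phases $\xi_k$ (Appendix A). An overline denotes this average followed by the average over $\theta$.

For an interval $I\subset[1,L]$, put $p_I(E)=\det(E-h_0|_I)$ and $p=p_{[1,L]}$. Let $\Sigma$, $d\mathcal N$ and $\mathcal L$ be the spectrum, density of states and Lyapunov exponent of the infinite Hermitian chain. We use four known facts.

**(F1)** The Thouless formula $\mathcal L(E)=\int\ln|E-E'|\,d\mathcal N(E')$ holds, and $\mathcal L=\eta$ on $\Sigma$ [10]. Hence $\mathcal L$ is continuous on $\mathbb C$, and it is harmonic and larger than $\eta$ off $\Sigma$.

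**(F2)** For $\lambda>1$ there is $A=A(\lambda,\alpha)\ge2$ such that, for large $L$, all $\theta$, all $I$ and all real $|E|\le2+2\lambda$,

$$|p_I(E)|\le e^{|I|\mathcal L(E)+\Lambda},\qquad\Lambda=(\ln L)^A .$$

This is due to Goldstein and Schlag [11], in the form of Proposition C of Ref. [12].

**(F3)** On compact subsets of $\mathbb C\setminus\Sigma$, $|p_I(E)|\le Ce^{|I|\mathcal L(E)}$. Indeed, the transfer matrices are uniformly hyperbolic there [13], with invariant directions analytic in $\theta$. Their logarithmic growth is a Birkhoff sum of an analytic function. For Diophantine $\alpha$, such a sum stays within a constant of its mean.

**(F4)** If $\beta$ has bounded partial quotients, then $\varpi_m(\beta)=\prod_{r=1}^m|1-e^{2\pi ir\beta}|$ lies between $L^{-C}$ and $L^C$ for $m\le L$ [14]. We use $\beta=\alpha$ and $\beta=2\alpha$.

Throughout, $c$ and $C$ are positive constants independent of $L$, and $L$ is large.

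## III. Entanglement in the skin phase

The level set $\Gamma=\{E:\mathcal L(E)=g\}$ encloses $\Sigma$ when $\delta>0$. We call $g$ *regular* if $\nabla\mathcal L\ne0$ on $\Gamma$, so that $\Gamma$ consists of loops that do not touch. At fixed $\lambda$, the nonregular values form a discrete subset of $(\eta,\infty)$.

**Theorem 1.** *Let $\lambda>0$, $\delta>0$, and let $g$ be regular. There is $C=C(\lambda,g,\alpha)$ such that, for all but countably many $\theta$ and for every initial Slater determinant,*

$$\lim_{T\to\infty}\frac1T\int_0^TS(t)\,dt\le C(\ln L)^3 .\tag{3}$$

The filling is arbitrary, and the initial state may have volume-law entanglement. The theorem covers every many-body eigenstate built from eigenvectors of $h$, and the three initial states simulated in Ref. [1].

The proof, in Appendix B, rests on the following mechanism. At most times, dephasing makes the occupied subspace almost invariant under any function of $h$ that is very small on the real spectrum. A conformal map of the interior of $\Gamma$ onto the unit disk turns $h$ into a shift operator, and high powers of this shift are such functions. From them we build a parent Hamiltonian with unit gap, polynomial norm and range $O(\ln L)$. These three properties limit the number of entangled modes.

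## IV. Entanglement phase transition

Let $\hat N=\sum_{j\le n}c_j^\dagger c_j$ be the charge in the left half. For an initial state with definite site occupations, Eq. (2) shows that the state at time $t$ is proportional to $e^{-g\hat X}$ applied to a $g$-independent state. This gives a sum rule.

**Proposition.** *For any real on-site potential, any such initial state and any time,*

$$\frac{2\ln2}{L}\,\partial_g\langle\hat N\rangle\le S\le C\Big(1+\sqrt{\partial_g\langle\hat N\rangle}\Big),\tag{4}$$

*where $C$ is an absolute constant.*

*Proof.* By Wick's theorem,

$$\partial_g\langle\hat N\rangle=-2\,\mathrm{Cov}(\hat N,\hat X)=2\sum_{i\le n<j}(j-i)|C_{ij}|^2 .\tag{5}$$

The block $(C_{ij})_{i\le n<j}$ has singular values $\sigma_1\ge\sigma_2\ge\dots$, with $\sigma_r^2=\nu_r(1-\nu_r)$. The lower bound follows from $j-i\le L$ and Klich's inequality $S\ge4\ln2\sum_r\sigma_r^2$ [15].

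For the upper bound, put $I=\partial_g\langle\hat N\rangle$. Since $j-i\ge j-n$, the trace rearrangement inequality gives $\sum_rr\sigma_r^2\le I$. Each mode contributes at most $\min(\ln2,C\sigma_r^{3/2})$ to $S$. Hölder's inequality on the modes $r>R$ gives $S\le R\ln2+CI^{3/4}R^{-1/2}$. Take $R=\lfloor\sqrt I\rfloor+1$. ∎

Since $\langle\hat N\rangle$ changes by at most $n$, integration gives $\int(S-C)_+^2\,dg\le C'L$. Thus $S\ge\epsilon L$ is possible only on a set of $g$ of measure $O(1/\epsilon^2L)$. No choice of potential produces a volume-law phase. Conversely, an abrupt change of $\langle\hat N\rangle$ forces a peak in $S$.

**Theorem 2.** *Let $\lambda>1$ and start from the Néel state $\prod_{i=1}^nc_{2i}^\dagger|\mathrm{vac}\rangle$. The following hold with constants depending only on $\lambda$ and $\alpha$.*

*(a) With $w=C_1\Lambda/L$,*

$$\frac1{2w}\int_{\eta-w}^{\eta+w}\overline S\,dg\ \ge\ c\,\frac L\Lambda .\tag{6}$$

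*(b) For all $g>0$ with $\delta\ne0$,*

$$\overline S\le C\sqrt{L\Lambda/|\delta|}.\tag{7}$$

*(c) At $\delta=0$, on average at least $L/5$ entanglement levels satisfy $|\varepsilon_i|\le C_2\Lambda$. For $q=1/(C_2\Lambda)$ we have $\overline{S_q}\ge L/20$ at $\delta=0$, whereas $\overline{S_q}=o(L)$ at each fixed $\delta\neq0$.*

Every point of the critical line with $g>0$ has $\lambda>1$, so the theorem covers the whole line. Parts (a) and (b), together with $S\le n\ln2$, give

$$\lim_{L\to\infty}\frac{\ln\sup_g\overline S}{\ln L}=1 .\tag{8}$$

They also show that the set where $\overline S\ge cL/(2\Lambda)$ has measure at least $c'/L$ and lies within $|\delta|\le C\Lambda^3/L$. The exponents for the height and for the inverse width of the peak are therefore both one.

To prove the theorem, label configurations by $\mathsf a=\{a_1<\dots<a_n\}$ and define

$$d(\mathsf a)=\sum_i(2i-a_i),\qquad D(\mathsf a)=\sum_i|2i-a_i| .$$

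The domain wall $\mathsf w=\{1,\dots,n\}$ has $d=D=d_0=n(n+1)/2$. Let $u_{\mathsf a}$ be the amplitude of $\mathsf a$ under the Hermitian evolution. The unnormalized non-Hermitian amplitude is

$$\psi_g(\mathsf a)=e^{gd(\mathsf a)}u_{\mathsf a}.$$

Appendix C proves the following estimate.

**Lemma.** *For $\lambda>1$ there are $\Xi(\theta)\ge0$ and $\Xi'(\theta,\xi)$, with $\overline\Xi\le CL\Lambda$ and $\overline{\Xi'}\le CL\Lambda$, such that*

$$|u_{\mathsf a}|\le2^{-L}e^{\Xi-\eta D(\mathsf a)}\ \ \text{for all }\mathsf a,\qquad|u_{\mathsf w}|=e^{-\Xi'-\eta d_0}.\tag{9}$$

*Proof of Theorem 2.* Put $\Theta=\Xi+\max(\Xi,\Xi')$. Equation (9) implies $\Xi+\Xi'\ge0$, so $\Theta\le3\Xi+\Xi'$ and $\overline\Theta\le C_0L\Lambda$.

We first locate the charge. For $\delta>0$, comparison with the domain wall bounds the probability of $\mathsf a$ by $4^{-L}e^{2\Theta-2\delta(d_0-d)}$. Moreover $d_0-d\ge(\hat N-n)^2$, because moving $k$ particles of $\mathsf w$ across the cut takes at least $k^2$ hops.

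For $\delta<0$, write $\langle\cdot\rangle_0$ for the average with weights $|u_{\mathsf a}|^2$. Equation (9) gives $\langle e^{2\eta D}\rangle_0\le e^{2\Xi}$. Jensen's inequality then yields

$$\langle D\rangle_0\le\Xi/\eta,\qquad\|\psi_g\|^2\ge e^{-2g\langle D\rangle_0}\ge e^{-2\Xi}.\tag{10}$$

The probability of $\mathsf a$ is thus at most $4^{-L}e^{2\Theta-2|\delta|D}$. The same counting of hops gives $D\ge(\hat N-\lfloor n/2\rfloor)^2$.

Set $N_*=n$ for $\delta>0$ and $N_*=\lfloor n/2\rfloor$ for $\delta<0$. Summing over at most $2^L$ configurations, we obtain in both cases

$$\big\langle e^{2|\delta|(\hat N-N_*)^2}\big\rangle\le e^{2\Theta},\qquad\overline{\langle(\hat N-N_*)^2\rangle}\le\frac{C_0L\Lambda}{|\delta|}.\tag{11}$$

So the steady-state filling of the left half distinguishes the two phases. It tends to $1$ in one and to $1/2$ in the other.

(a) Take $C_1=256C_0$. At $\delta=\pm w$, Eq. (11) puts $\overline{\langle\hat N\rangle}$ within $L/16$ of $N_*$. The mean charge therefore rises by at least $L/8$ across the window. Integrating Eq. (4) gives $\int\overline S\,dg\ge(\ln2)/4$, which is Eq. (6).

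(b) The charge is distributed as a sum of independent Bernoulli variables with means $\nu_i$. Hence

$$T(\mu):=\ln\big[\langle e^{\mu\hat N}\rangle\langle e^{-\mu\hat N}\rangle\big]=\sum_i\ln\Big[1+\frac{\sinh^2(\mu/2)}{\cosh^2(\varepsilon_i/2)}\Big].\tag{12}$$

Since $|\mu k|\le2|\delta|k^2+\mu^2/(8|\delta|)$, Eq. (11) gives $T\le4\Theta+\mu^2/(4|\delta|)$.

For $\mu\ge1$, each level with $|\varepsilon_i|\le\mu/2$ contributes at least $c\mu$ to $T$. There are thus at most $CT/\mu$ such levels. Every other level contributes at most $C/\mu$ to $S$, so $S\le C(T+L)/\mu$. The choice $\mu=\sqrt{|\delta|L\Lambda}$ proves Eq. (7), which is trivial if this $\mu$ is below one.

(c) At $\delta=0$, Eq. (9) gives $\|\psi_g\|^2\le e^{2\Xi}$. Keeping only the domain wall, $\langle e^{\mu\hat N}\rangle\ge e^{\mu n-2\Theta}$. Jensen's inequality and Eq. (10) give

$$\langle e^{-\mu\hat N}\rangle\ge e^{-2\Xi}\langle e^{2\eta d-\mu\hat N}\rangle_0\ge\exp\!\big[-4\Xi-\mu\big(n/2+\sqrt{\Xi/\eta}\big)\big].$$

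With $\mu=C_2\Lambda$ and $C_2=100C_0$, it follows that $\overline T\ge\mu[0.21L-o(L)]$.

Each term of Eq. (12) is at most $\mu$, and it is at most $\ln2$ when $|\varepsilon_i|>\mu$. So on average at least $L/5$ levels have $|\varepsilon_i|\le\mu$. For $q=1/\mu$, each of them adds at least $\ln(1+e^{-1})-q\ln2$ to $S_q$, and all other terms are nonnegative. This proves $\overline{S_q}\ge L/20$.

At fixed $\delta\ne0$, part (b) shows that on average only $O(\sqrt{L\Lambda})$ levels have $|\varepsilon_i|\le\frac12\sqrt{|\delta|L\Lambda}$. Each remaining level adds at most $2e^{-q|\varepsilon_i|}$ to $S_q$, and these contributions sum to $o(1)$. ∎

## V. Conclusion

For the open nonreciprocal AAH chain, we have proved that the entanglement peak observed in Ref. [1] has exponent exactly one. Up to logarithms, it lies within $1/L$ of the single-particle critical line and has width $1/L$. Its origin is a jump of the half-chain charge. We have also proved that the skin effect reduces the long-time entropy of every Slater determinant to $O(\ln^3L)$ at regular $g$, and that no real on-site potential supports a volume-law phase after a quench from an occupation-number state.

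The bounds have three limits. First, the logarithms remain, so we prove neither $\overline S\ge cL$ at the peak nor a strict area law in the skin phase. Second, the lower bound on the von Neumann entropy concerns the shrinking window. Exactly at $\delta=0$, our volume law is for the Rényi entropy of Theorem 2(c). Third, on the localized side we prove only the subextensive bound (7).

## Appendix A: The long-time average

Put $\zeta=e^{i\theta}$ and $\omega=e^{2\pi i\alpha}$, so that the potential is $\lambda(\zeta\omega^j+\zeta^{-1}\omega^{-j})$. The eigenvalues of $h_0$ are algebraic functions of $\zeta$. They are simple on $|\zeta|=1$, since $h_0$ is then a Jacobi matrix. As $\zeta\to\infty$, they can be labeled so that $E_k=\lambda\zeta\omega^k+O(1)$.

Suppose that a nontrivial integer relation $\sum_km_kE_k=0$ holds at infinitely many points of the unit circle. It then holds identically. Continuing it to $\zeta=\infty$ gives a nonzero integer polynomial vanishing at $\omega$. This is impossible, because $\omega=(-1)^{2\alpha}$ is transcendental by the Gelfond–Schneider theorem.

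The $E_k$ are thus rationally independent outside a countable set of $\theta$. The entropies and the charge moments are continuous in $\xi$, so Weyl's theorem turns their time averages into torus averages. The same holds for the level counts in Theorem 2(c), which we read as torus averages.

## Appendix B: Proof of Theorem 1

Put $\ell=\lceil C_*\ln L\rceil$. A quantity is *small* if it is $O(L^{-a})$, where $a$ can be made arbitrarily large by increasing $C_*$. Exponents in factors $L^C$ never depend on $C_*$. An operator is *negligible* if it is the sum of a small operator and one of rank $O(\ell)$.

**1. Edge states.** Call $E_k$ *bad* if $\mathcal L(E_k)>\eta+\delta/2$, and *good* otherwise. Let $\mathcal G$ be the span of the eigenvectors of $h$ with good eigenvalues.

On the domain $\mathcal U=\{\mathcal L>\eta+\delta/4\}\cup\{\infty\}$, the function $\Phi=\ln C+L\mathcal L-\ln|p|$ is superharmonic and equals $\ln C$ at infinity. It is nonnegative by (F3) and the minimum principle. It therefore dominates the sum of the Green functions $G(\cdot,E_k)$ of $\mathcal U$ over bad $k$. Since $G(\infty,E)=\mathcal L(E)-\eta-\delta/4$, there are only $O(1)$ bad eigenvalues.

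The difference $\Phi-\sum_{\rm bad}G(\cdot,E_k)$ is nonnegative, and it is harmonic where $\mathcal L>\eta+\delta/2$. Harnack's inequality gives, for $|\mathcal L(E)-g|\le\delta/4$,

$$|p(E)|\ge c\,e^{L\mathcal L(E)}\prod_{\rm bad}\min(1,|E-E_k|).$$

For $v\in\mathcal G$, the function

$$f_v(E)=e_1^T(E-h)^{-1}v=\sum_jv_je^{g(j-1)}\frac{p_{[j+1,L]}(E)}{p(E)}$$

has no pole at a bad eigenvalue. Around $E$, choose a circle of radius between $1/L$ and $2/L$ that stays $c/L$ away from the bad eigenvalues. On it, $\mathcal L$ varies by $O(1/L)$. Cauchy's estimates and (F3) give

$$|f_v(E)|+|f_v'(E)|\le L^C\sum_j|v_j|e^{-j[\mathcal L(E)-g]},\qquad|\mathcal L(E)-g|\le\delta/8.\tag{B1}$$

**2. A shift representation.** Since $g$ is regular, $\{\mathcal L<g\}$ has finitely many components $\Omega_c$ with analytic boundaries. They are simply connected by the maximum principle. Let $z_c$ map $\Omega_c$ conformally onto the unit disk, with inverse $\mathcal E_c$. These maps extend analytically across the boundaries. Good eigenvalues in $\Omega_c$ satisfy $|z_c(E_k)|\le\rho$ for a constant $\rho<1$.

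For $m\ge0$, extend $z_c^m$ by zero to the other components. Following the standard shift model of a contraction [16], define for $v\in\mathcal G$ the sequences

$$(\iota v)_{c,m}=e_1^Tz_c^m(h)v .$$

By Cauchy's formula, $(\iota v)_{c,m}$ is the coefficient of $z^{-m}$ in the Laurent series of

$$F_c^v(z)=z\,\mathcal E_c'(z)f_v(\mathcal E_c(z))$$

near the unit circle. The $\ell^2$ norm of $\iota v$ satisfies

$$L^{-C}\|v\|\le\|\iota v\|\le L^C\|v\|.\tag{B2}$$

The upper bound follows from (B1). For the lower bound, use $v_j=e^{-g(j-1)}e_1^Tp_{[1,j-1]}(h)v$. By (F3), the polynomial $e^{-g(j-1)}p_{[1,j-1]}$ is bounded on $\Gamma$. Its Taylor coefficients in each $z_c$ thus have bounded $\ell^2$ norm, and $|v_j|\le C\|\iota v\|$.

We now work in the finite-dimensional Hilbert space $\mathcal K=\iota\mathcal G$. There $z_c^m(h)$ acts as $Z_c^m$, which keeps component $c$ and shifts it backward by $m$ places. In particular, $Z_c^0$ projects on component $c$. Put $Z=\sum_cZ_c^1$.

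**3. Dephasing.** Let $W$ be the occupied subspace at time $t$. Then $W\cap\mathcal G$ has codimension $O(1)$ in $W$, and it evolves by multiplying eigenvector $k$ by $\xi_k$. Let $P$ be the orthogonal projector of $\mathcal K$ onto $\iota(W\cap\mathcal G)$, and put $Q=1-P$.

The corresponding unnormalized Slater vector $\Psi$ is affine in each phase: $\Psi=\Psi_0+\xi_k\Psi_1$. The occupation operator of eigenvector $k$ acts as $\hat n_k\Psi=\xi_k\Psi_1$. Projecting on $\Psi_1$ gives $\|\Psi\|\ge\|\Psi_1\|\,|\xi_k-\xi'|$, with $\xi'$ independent of $\xi_k$. Hence, with probability $1-O(L^{-2})$,

$$\|\hat n_k\Psi\|\le L^3\|\Psi\|\quad\text{for all good }k .$$

The exceptional phases add $O(1/L)$ to the mean entropy, and we discard them.

The second quantization $\hat B$ of any one-body operator $B$ obeys

$$\|\hat B\Psi\|^2=\big(|\mathrm{Tr}PB|^2+\|QBP\|_{\rm HS}^2\big)\|\Psi\|^2 .$$

For $B=Z_c^m$ we have $\hat B=\sum_kz_c^m(E_k)\hat n_k$. With $a_{c,m}=QZ_c^mP$, we obtain

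$$|\mathrm{Tr}PZ_c^m|+\|a_{c,m}\|\le2L^4\rho^m.\tag{B3}$$

The terms with $m\ge\ell$ therefore have a small sum.

For $m<\ell$, note that $Z^\ell$ is isometric on vectors whose first $\ell$ entries vanish in every component. These form a subspace of codimension $O(\ell)$. For $y\in\mathrm{Ran}P$ in this subspace, $\|PZ^\ell y\|\ge\|y\|/2$, and

$$a_{c,m}PZ^\ell y=QZ_c^{m+\ell}y-QZ_c^mQZ^\ell y$$

is small. So all the $a_{c,m}$ are small on one common subspace of codimension $O(\ell)$.

The operator $(Z^\ell)^\dagger$ has the same singular values as $Z^\ell$. The same argument, with $P$ and $Q$ exchanged, therefore applies to the adjoints $a_{c,m}^\dagger$.

**4. The parent Hamiltonian.** Define the Hermitian operator

$$Y=\sum_c\Big[\sum_{m\ge0}Z_c^{m\dagger}QZ_c^m-\sum_{m\ge1}Z_c^mPZ_c^{m\dagger}\Big].\tag{B4}$$

In every term of $QYP$, a factor $a_{c,m}$ stands at the right or the left end. By step 3, $QYP$ is negligible. So are $\sum a_{c,m}a_{c,m}^\dagger$ and $\sum a_{c,m}^\dagger a_{c,m}$, where the sums run over all $c$ and $m\ge0$.

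Using $\sum_cQZ_c^0QZ_c^0Q=Q-\sum_ca_{c,0}a_{c,0}^\dagger$, we find

$$Y_+:=QYQ+\sum a_{c,m}a_{c,m}^\dagger\ge Q,\qquad Y_-:=PYP-\sum a_{c,m}^\dagger a_{c,m}\le0.\tag{B5}$$

Thus $Y'=Y_++Y_-$ commutes with $P$, has a gap of at least one, and differs from $Y$ by a negligible operator.

Substituting $Q=1-P$ in (B4) and summing over the shifts gives

$$\langle x,Yy\rangle=\sum_c\Big[\sum_{i\ge0}(i+1)x_{c,i}^*y_{c,i}-\sum_{i,j\ge0}t_{c,j-i}\,x_{c,i}^*y_{c,j}\Big],\tag{B6}$$

where $t_{c,r}=\sum_iP_{(c,i),(c,i+r)}$. Since $|t_{c,r}|=|\mathrm{Tr}PZ_c^{|r|}|$, Eq. (B3) lets us drop the terms with $|r|>\ell$ at small cost.

On Laurent series, the form (B6) is then that of $1-z\partial_z-t_c(z)$, with $t_c(z)=\sum_{|r|\le\ell}t_{c,r}z^r$. Equations (B1)–(B3) also give $\|Y\|\le L^C$, and hence $\|Y'\|\le L^C$.

**5. Locality.** Put $b=C_3\ell$ for a large integer $C_3$. Let $\mathcal A$ and $\mathcal B$ be the subspaces of $\mathcal G$ supported on $[b,n-b]$ and $[n+1,L]$. Their dimensions sum to $\dim\mathcal G-O(\ell)$. We claim that $\langle\iota v,\iota v'\rangle$ and $\langle\iota v,Y\iota v'\rangle$ are small for unit vectors $v\in\mathcal A$ and $v'\in\mathcal B$.

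The harmonic function $\varphi(z)=\mathcal L(\mathcal E_c(z))-g$ vanishes on the unit circle. Schwarz reflection gives $\varphi(1/z^*)=-\varphi(z)$. Fix $\tau>0$ small enough that $c\le\varphi\le\delta/8$ on $|z|=e^\tau$.

By (B1), $F_c^v$ and $F_c^{v'}$ are at most $L^Ce^{-cb}$ on this circle. Their coefficients of positive powers of $z$ are therefore small and decay exponentially. We may replace $\iota v$ and $\iota v'$ by the full Laurent series. Up to a small error, component $c$ of (B6) becomes

$$\oint\big[F_c^v(1/z^*)\big]^*\,\big[1-z\partial_z-t_c(z)\big]F_c^{v'}(z)\,\frac{dz}{2\pi iz}.$$

The integrand is analytic, so we move the contour to $|z|=e^\tau$. There the first factor is at most $L^Ce^{(n-b)\varphi}$, and the rest is at most $L^Ce^{\tau\ell}e^{-n\varphi}$. The product is small once $C_3$ is large. The plain inner product is treated in the same way, which proves the claim.

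Let $\chi$ be the orthogonal projector onto $\iota\mathcal A$. By the claim and (B2), the subspace $(1-\chi)\iota\mathcal B$ lies within a small angle of $\iota\mathcal B$. It has codimension $O(\ell)$ in $\mathrm{Ran}(1-\chi)$, and $\chi Y$ is small on it. Hence $[Y,\chi]$ is negligible, and so is $[Y',\chi]$.

**6. Counting entangled modes.** The operator $B=Q\chi P$ solves

$$Y_+B-BY_-=R,\qquad R=Q[Y',\chi]P .$$

Equations of this type force rapid decay of singular values [17], as we now verify. In eigenbases of $Y_\pm$, we have $B_{ij}=R_{ij}/(y_i^+-y_j^-)$, and the denominators are at least one by (B5).

On $[1,\infty)$, the function $1/x$ can be approximated by a sum of $\ell^2$ exponentials with error $Ce^{-c\ell}$ [18]. Each exponential turns $R$ into a multiple of $e^{-sY_+}Re^{sY_-}$, which does not increase rank. Since $R$ is negligible and $\|R\|\le L^C$, it follows that $B$ is a small operator plus one of rank $O(\ell^3)$.

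Now $B^\dagger B=P\chi P-(P\chi P)^2$. So all but $O(\ell^3)$ eigenvalues of $P\chi P$ lie within a small distance of $0$ or $1$. The eigenspace near $1$ lies within a small angle of $\iota\mathcal A$. After removing $O(\ell)$ dimensions, the eigenspace near $0$ lies within a small angle of $\iota\mathcal B$.

Return to the physical norm by (B2), and fix $C_*$ large. Then $W$ contains two subspaces whose dimensions sum to $\dim W-O(\ell^3)$. Unit vectors in the first have weight at least $1-L^{-2}$ in the left half. Unit vectors in the second have weight at most $L^{-2}$ there.

The nonzero $\nu_i$ are the nonzero eigenvalues of the left-half projector compressed to $W$. By the min–max principle, all but $O(\ell^3)$ of them lie within $L^{-2}$ of $0$ or $1$. Thus $S=O(\ln^3L)$, and Appendix A completes the proof. ∎

## Appendix C: Proof of the Lemma

**1. Upper bound.** The spectral projectors of $h_0$ have entries

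$$\Pi_k(a,b)=\frac{p_{[1,a-1]}(E_k)\,p_{[b+1,L]}(E_k)}{p'(E_k)},\qquad a\le b.\tag{C1}$$

By (F2) and $\mathcal L\ge\eta$,

$$|\Pi_k(a,b)|\le M_ke^{-\eta|a-b|},\qquad M_k=\frac{e^{2\Lambda+(L-1)\mathcal L(E_k)}}{|p'(E_k)|}.$$

Also $LM_k\ge1$, because $\mathrm{Tr}\,\Pi_k=1$. Facts (F1) and (F2) give

$$\sum_k\mathcal L(E_k)=\int\ln|p|\,d\mathcal N\le L\eta+\Lambda .$$

Writing $\Delta=\prod_kp'(E_k)$, we obtain

$$0\le\sum_k\ln(LM_k)\le L(L-1)\eta+4L\Lambda-\ln|\Delta|.\tag{C2}$$

We bound the last term by Herman's subharmonicity method [19]. Up to sign, $\Delta$ is the discriminant of $p$, so it is a Laurent polynomial in $\zeta$. By Appendix A, its top term has degree $L(L-1)$ and coefficient $\lambda^{L(L-1)}\prod_{j\ne k}(\omega^j-\omega^k)$. Jensen's formula and (F4) give

$$\overline{\ln|\Delta|}\ge L(L-1)\eta-CL\ln L.\tag{C3}$$

Let $\mathsf b=\{2,4,\dots,L\}$, and let $O$ be the matrix of eigenvectors of $h_0$, normalized by $O^TO=1$. The Cauchy–Binet formula gives

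$$u_{\mathsf a}=\sum_{|K|=n}c_K(\mathsf a)\prod_{k\in K}\xi_k,$$

$$c_K(\mathsf a)=\det O_{\mathsf a,K}\det O_{\mathsf b,K}=\sum_{f,f'}\pm\prod_{k\in K}\Pi_k\big(f(k),f'(k)\big).\tag{C4}$$

Here $f:K\to\mathsf a$ and $f':K\to\mathsf b$ run over bijections. The ordered matching minimizes the total distance, so $\sum_k|f(k)-f'(k)|\ge D(\mathsf a)$. The first part of Eq. (9) follows with

$$\Xi=\ln\big[4^L(n!)^2\big]+\sum_k\ln(LM_k).$$

Equations (C2) and (C3) give $\overline\Xi\le CL\Lambda$.

**2. The domain-wall amplitude.** Write $c_K=c_K(\mathsf w)$. The amplitude $u_{\mathsf w}$ is affine in each $\xi_k$. Applying Jensen's formula to one phase at a time shows that the torus average of $\ln|u_{\mathsf w}|$ is at least $\max_K\ln|c_K|$.

By (C1) and (C4), each $\Delta c_K$ is a polynomial in the eigenvalues and the on-site energies. Permuting the eigenvalues permutes these polynomials. Therefore

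$$\phi(\zeta)=\max_K\ln\big|\zeta^{\,d_0-L(L-1)}\Delta\,c_K\big|$$

is single-valued and subharmonic for $\zeta\ne0$. The finitely many branch points are removable because $\phi$ is bounded above near them.

As $\zeta\to\infty$, Eq. (C1) gives $\Pi_k(a,b)=O(|\zeta|^{-|a-b|})$. Thus $c_K=O(|\zeta|^{-d_0})$, and $\phi$ is bounded above near infinity. Its mean over the unit circle is then at least $\limsup_{\zeta\to\infty}\phi$.

We bound this limit by choosing $K=\mathsf b$. For large $\zeta$, the matrix $O$ tends to the identity, and

$$O_{ak}=O_{kk}\,\frac{p_{[1,a-1]}(E_k)}{p_{[1,k-1]}(E_k)} .$$

The numerators are monic polynomials of degrees $0,\dots,n-1$, so $\det O_{\mathsf w,\mathsf b}$ contains a Vandermonde determinant. Inserting $E_k\sim\lambda\zeta\omega^k$ gives

$$|c_{\mathsf b}|\sim|\lambda\zeta|^{-d_0}\,\frac{\prod_{i=1}^{n-1}\varpi_i(2\alpha)}{\prod_{i=1}^{n}\varpi_{2i-1}(\alpha)} .$$

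By (F4), the last fraction is at least $L^{-CL}$. Combining this with the top coefficient of $\Delta$, we find

$$\overline{\ln|\Delta|+\max_K\ln|c_K|}\ \ge\ [L(L-1)-d_0]\,\eta-CL\ln L .$$

Equation (C2) gives $\ln|\Delta|\le L(L-1)\eta+4L\Lambda$. Subtracting,

$$\overline{\ln|u_{\mathsf w}|}\ge-\eta d_0-CL\Lambda ,$$

which is $\overline{\Xi'}\le CL\Lambda$. ∎
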